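\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\hH}{\widehat{H}_3}
\newcommand{\Comb}{\mathbf{Comb}}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}

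\title[Tian's theorem on the integral Tate conjecture]{A short proof of Tian's theorem on the local-global principle and the integral Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.~Tian found a criterion for the integral Tate conjecture for one-cycles on varieties that are separably rationally connected in codimension one. He deduced from it the local-global principle for zero-cycles on geometrically rational surfaces over global function fields. We prove both results in their full generality by a short and direct argument.

A single construction, which attaches one complete intersection comb to a nodal curve, gives both the Galois descent of one-cycles modulo algebraic equivalence and the equality of coniveau and strong coniveau on third homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\ell$ is a prime invertible in the ground field, and varieties are integral. Nodal curves are projective. They may be disconnected, and so may the smooth projective surfaces that we map to a variety. A bar denotes extension of scalars to an algebraic closure. We write $Z_1(X)$ for the group of one-cycles, $\CH_1(X)_\alg$ for the group of classes that are algebraically trivial over the ground field \cite[10.3]{Ful}, and $A_1(X)=\CH_1(X)/\CH_1(X)_\alg$. For an abelian group $A$ we put $A\hat\otimes\ZZ_\ell=\varprojlim A/\ell^n$.

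\subsection{The local-global principle for zero-cycles}

Colliot-Th\'el\`ene, Sansuc, Kato and Saito conjectured that the Brauer group detects which families of local zero-cycles come from a global one; see \cite{CT99}. Tian established the following case.

\begin{thm}[{\cite[Theorem 1.4]{Tian}}]\label{thm:E}
Let $V$ be a smooth projective geometrically rational surface over a global function field $K$. Then the complex
\[
\CH_0(V)\hat\otimes\ZZ_\ell\to\prod_v\CH_0(V_{K_v})\hat\otimes\ZZ_\ell\to\Hom(\Br(V)\{\ell\},\QQ/\ZZ),
\]
where $v$ runs over the places of $K$, is exact.
\end{thm}

The purpose of this paper is to give a simpler proof of this theorem and of the two theorems on one-cycles that lie behind it.

\subsection{The integral Tate conjecture for one-cycles}

The first of them concerns a model of $V$ over the field of constants.

\begin{thm}[{\cite[Theorem 1.7]{Tian}}]\label{thm:threefold}
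Let $\mcX$ be a smooth projective threefold over $\FF_q$ with a flat morphism to a smooth projective curve $B$, whose geometric generic fiber is a smooth rational surface. Then $\CH_1(\mcX)\otimes\ZZ_\ell\to H^4(\mcX,\ZZ_\ell(2))$ is surjective.
\end{thm}

The second is a criterion valid in all dimensions.

\begin{defn}[\cite{KT}]
Let $X$ be a smooth projective variety. A morphism $\rho:\PP^1\to\overline X$ is \emph{almost very free} if $\rho^*T_X\cong\bigoplus\OO(a_i)$, where all $a_i\geq0$ and at most one $a_i$ is zero. If such a morphism exists, $X$ is \emph{separably rationally connected (SRC) in codimension one}.
\end{defn}

Let $d=\dim X$, and identify $H^{2d-3}(\overline X,\ZZ_\ell)$ with the $\ell$-adic homology group $H_3(\overline X)$. The \emph{coniveau} subgroup $NH_3=N^{d-2}H^{2d-3}$ is the sum of the images of $H_3(\Sigma)$, for $\Sigma\subset\overline X$ closed of dimension at most two. The \emph{strong coniveau} subgroup $\tilde NH_3\subset NH_3$ is the sum of the images of $H_3(S)$, for morphisms $S\to\overline X$ from smooth projective surfaces.

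\begin{thm}[{\cite[Theorem 1.11]{Tian}}]\label{thm:criterion}
Let $X$ be a smooth projective geometrically integral variety of dimension $d\geq2$ over $\FF_q$ that is SRC in codimension one, and let $G=\mathrm{Gal}(\overline\FF_q/\FF_q)$. Consider these conditions.
\begin{itemize}
\item[(A)] $A_1(\overline X)\otimes\ZZ_\ell\to H^{2d-2}(\overline X,\ZZ_\ell(d-1))$ is surjective.
\item[(B)] The same map is injective.
\item[(C)] The higher cycle class map $\varprojlim_n\CH_1(\overline X,1,\ZZ/\ell^n)\to H^{2d-3}(\overline X,\ZZ_\ell(d-1))$ is surjective.
\item[(D)] $NH_3(\overline X)=H_3(\overline X)$.
\end{itemize}
Then:
\begin{enumerate}
\item If \textup{(A)} and \textup{(B)} hold, $\CH_1(X)\otimes\ZZ_\ell\to H^{2d-2}(\overline X,\ZZ_\ell(d-1))^G$ is surjective.
\item If \textup{(C)} or \textup{(D)} holds, $\CH_1(X)_\alg\otimes\ZZ_\ell\to H^1(\FF_q,H^{2d-3}(\overline X,\ZZ_\ell(d-1)))$ is surjective.
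\end{enumerate}
\end{thm}

\subsection{Method of proof}

The two targets in Theorem \ref{thm:criterion} are the outer terms of the Hochschild--Serre sequence, which with coefficients $\ZZ_\ell(d-1)$ reads
\begin{equation}\label{eq:HS}
0\to H^1(\FF_q,H^{2d-3}(\overline X))\to H^{2d-2}(X)\to H^{2d-2}(\overline X)^G\to0.
\end{equation}
The difficulty is concentrated in two statements, one for each term.

\begin{thm}\label{thm:geometric}
Let $X$ be a smooth projective geometrically integral variety of dimension at least two that is SRC in codimension one.
\begin{enumerate}
\item If the ground field is $\FF_q$, then $\CH_1(X)\to A_1(\overline X)^G$ is surjective.
\item If the ground field is algebraically closed, then $\tilde NH_3(X)=NH_3(X)$.
\end{enumerate}
\end{thm}

Part (1) is due to Koll\'ar and Tian \cite[Theorem 7]{KT}, and part (2) to Tian \cite[Theorem 5.16]{Tian}. We prove both from scratch.

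Here is the idea for (2). Linear systems on surfaces show that $NH_3/\tilde NH_3$ is generated by classes of the following kind. A nodal curve moves from $C_a$ to $C_b$ over a smooth base and sweeps out the class, and the two ends have the same normalization, apart from the position of contracted copies of $\PP^1$. To each end we attach one comb, consisting of a complete intersection curve with rational teeth. The comb passes through all nodes and through many further points. This gives two unobstructed stable maps.

These two stable maps are joined by two irreducible families. In the first, the nodal curve moves and carries the comb along. In the second, the common normalization stays in place and the comb moves. This is possible because the two branches of a node can be viewed as attached to two colliding points of the comb. Together the families form a loop in a \emph{smooth} variety, and such a loop sweeps out a class in $\tilde NH_3$.

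For (1), the same two families join an unobstructed stable map to its Frobenius conjugate, and the Lang--Weil estimate finishes the proof.

\subsection{Related work}

\subsubsection{The original proof}
Koll\'ar and Tian \cite{KT} lift algebraic equivalences to chains of deformations of nodal curves. Tian \cite{Tian} builds on this a structure theorem for families of one-cycles. He converts it into an exact sequence for higher Chow groups with finite coefficients, by means of the Chow sheaves of Suslin and Voevodsky in the h-topology, and reaches Theorem \ref{thm:geometric}(2) through an inverse limit. Along the way he uses semistable reduction, Gabber's alterations and the norm residue theorem. None of these results enters our proof of Theorem \ref{thm:geometric}. We do not recover the finer structure theorems of \cite{KT,Tian}, which the theorems above turn out not to need.

Several ideas are taken from those papers. The plan of moving a loop of cycles to a smooth base is that of \cite{Tian}. Complete intersections in $X\times\PP^1$ as connecting curves, the degeneration in which three branches meet, the treatment of a cover of $C$ inside $C\times\PP^1$, and descent through a geometrically irreducible parameter space all occur in \cite{KT}. Removing obstructions by attaching teeth goes back to \cite{KMM,GHS}. What we add is the reduction to curves with the same normalization (Proposition \ref{prop:boundary}), the count \eqref{eq:count} that lets two irreducible families close the loop, and a direct passage from there to $\ell$-adic homology.

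\subsubsection{The integral Tate conjecture and the local-global principle}
The link between the two was found by Saito \cite{Saito} and Colliot-Th\'el\`ene \cite{CT99}, and the link with unramified cohomology by Colliot-Th\'el\`ene and Kahn \cite{CTK}. Parimala and Suresh \cite{PS} treated conic bundles. Recently Tian and Xu \cite{TX} proved the integral Tate conjecture for one-cycles on separably rationally connected fibrations over curves. Their proof applies Tian's criterion.

\subsubsection{Coniveau and strong coniveau}
Benoist and Ottem \cite{BO} showed that the two filtrations differ in general. For rationally connected complex varieties, Voisin \cite{Voisin} showed that classes swept out by families of nodal curves have strong coniveau. She obtained Theorem \ref{thm:geometric}(2) modulo torsion for such threefolds. The role of strong coniveau over finite fields was discovered by Scavia and Suzuki \cite{SS}.

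\subsection{Structure of the paper}
Section \ref{sec:pre} recalls standard tools and defines the chain swept out by a family of curves. Section \ref{sec:paths} contains the main construction. Section \ref{sec:filtrations} proves Theorem \ref{thm:geometric} and examines conditions (A)--(D). The three main theorems are deduced in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

From here to the end of Section \ref{sec:conditions}, $X$ is a smooth projective variety of dimension $d\geq2$ over an algebraically closed field $k$. In the \emph{arithmetic case}, $k=\overline\FF_q$ and $X$ comes with a model over $\FF_q$. We then take all polarizations to be defined over $\FF_q$, and write $F$ for conjugation by the Frobenius automorphism of $k$.

We use Bertini's irreducibility theorem in the following form \cite[I.6]{Jou}. If $\phi:V\to\PP^N$ is a morphism from a variety and $c<\dim\overline{\phi(V)}$, then the preimage of a general linear subspace of codimension $c$ is irreducible. We also use that any two points of a variety lie in the image of a smooth connected curve.

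\subsection{Separable rational connectedness in codimension one}

Suppose that $\rho^*T_X$ is globally generated. Then the evaluation map $\Hom(\PP^1,X)\to X$ at $0$ is smooth at $\rho$, with relative tangent space $H^0(\rho^*T_X(-0))$ \cite[II.3.5]{Kollar}. Taking the derivative at $0$ maps this space to $T_{\rho(0)}X$. The image $V_\rho$ has dimension $\#\{i:a_i>0\}$. These maps form a homomorphism of vector bundles as $\rho$ varies. So the almost very free morphisms form an open subscheme $U\subset\Hom(\PP^1,X)$, which we regard as a smooth $X$-scheme.

\begin{lem}\label{lem:span}
Let $U_1$ be a connected component of $U$, and $g:H\to X$ a morphism from a smooth connected curve. Suppose that $dg(T_yH)+V_\rho=T_{g(y)}X$ at one point $(y,\rho)\in H\times_XU_1$. Then for all but finitely many $y\in H$, the space $T_{g(y)}X$ is spanned by $dg(T_yH)$ and the vectors $\rho'(0)$, where $\rho\in U_1$ and $\rho(0)=g(y)$.
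\end{lem}

\begin{proof}
The condition on $(y,\rho)$ is open, and $H\times_XU_1\to H$ is an open map. So for almost all $y$ the condition holds for some $\rho$. Consider the map $\rho\mapsto\rho'(0)$ on the fiber of $U_1$ over $g(y)$. Its differential at $\rho$ has image $V_\rho$. Hence a linear form that kills all $\rho'(0)$ also kills $V_\rho$.
\end{proof}

\subsection{Stable maps}\label{sec:stable}

A \emph{nodal curve in $X$} is a morphism from a nodal curve to $X$; components may be contracted. A \emph{family} over $T$ is a flat proper morphism $\mcC\to T$ with nodal fibers $C_t$, together with a morphism $f:\mcC\to X$.

The stack of stable maps to $X$ of given genus and degree is the quotient of a quasi-projective scheme by a group $\mathrm{PGL}_N$ \cite[\S2]{AO}. Let $W$ be the disjoint union of the smooth loci of these schemes. It carries a universal family, and in the arithmetic case both are defined over $\FF_q$. A stable map is \emph{unobstructed} if it occurs in this family. For a stable map $g:\Gamma\to X$, put
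\[
\Ob(\Gamma)=\ker\bigl(H^0(\Gamma,g^*\Omega_X\otimes\omega_\Gamma)\to H^0(\Gamma,\Omega_\Gamma\otimes\omega_\Gamma)\bigr).
\]

\begin{lem}\label{lem:ob}
\begin{enumerate}
\item If $\Ob(\Gamma)=0$, then $\Gamma$ is unobstructed.
\item Let $\Gamma_1,\Gamma_2$ be the branches at a node $y$, and let $\xi\in\Ob(\Gamma)$ vanish on $\Gamma_2$. Then $\xi|_{\Gamma_1}$ is regular at $y$ as a section of $g^*\Omega_X\otimes\omega_{\Gamma_1}$, and its value there kills $dg(T_y\Gamma_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Serre duality, $\Ext^1(\Omega_\Gamma,\OO_\Gamma)\to H^1(\Gamma,g^*T_X)$ is surjective. A nodal curve always lifts across a small extension of Artin rings. The obstruction to extending $g$ to a given lift lies in $H^1(\Gamma,g^*T_X)$. Changing the lift by an element of $\Ext^1(\Omega_\Gamma,\OO_\Gamma)$ changes the obstruction by the image of that element, so the obstruction can be removed.

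(2) Write the completed local ring as $k[[s,t]]/(st)$, with $s$ the coordinate on $\Gamma_1$. Let $\theta$ be a generator of $\omega_\Gamma$ that restricts to $ds/s$. In local coordinates $x_i$ on $X$ we have $\xi=\sum s\,a_i(s)\,dx_i\otimes\theta$, which gives the regularity. Write $g^*x_i=\phi_i(s)+\psi_i(t)$. The form $s\,dt\in\Omega_\Gamma$ is nonzero and is killed by $s$ and $t$. So the condition on $\xi$ is
\[
\Bigl(\sum a_i\phi_i'\Bigr)s\,ds+\Bigl(\sum a_i(0)\psi_i'(0)\Bigr)s\,dt=0.
\]
Restriction to $\Gamma_1$ shows that the first coefficient vanishes. Hence so does the second.
\end{proof}

We shall glue families along sections that may collide or meet nodes. Given a family $\mcC\to T$ with an ordered list of sections, apply Knudsen's stabilization \cite[Theorem 2.4]{Knu} to one section after another. (The construction is local along the section, so the fibers need not be stable.) The result is a family $\mcC^+$ with a morphism to $\mcC$, in which the sections are disjoint and avoid the nodes. Its formation commutes with base change. On a fiber it inserts a $\PP^1$ at a node met by exactly one section, and attaches a $\PP^1$ at a smooth point met by exactly two. Families can be glued along disjoint sections of their smooth loci, again compatibly with base change \cite[Theorem 3.4]{Knu}.

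\subsection{The chain swept out by a family}

We trivialize Tate twists over $k$. For $V_0$ closed in a separated scheme $V$ of finite type, let $H_i(V,V_0)$ be the Pontryagin dual of $H^i_{\text{\'et}}(V,V_0;\QQ_\ell/\ZZ_\ell)$. These finitely generated $\ZZ_\ell$-modules are covariant for all morphisms of pairs, and they fit into the usual long exact sequences. For $V$ proper, $H_i(V,V_0)$ is the $\ell$-adic Borel--Moore homology of $V\setminus V_0$.

For $V$ projective, set $\hH(V)=\varinjlim_DH_3(V,D)$, where $D$ runs over the closed subsets of dimension at most one. Groups of this kind are the basis of Schreieder's refined unramified cohomology \cite{Sch}. There is an exact sequence
\begin{equation}\label{eq:hat}
0\to H_3(V)\to\hH(V)\xrightarrow{\partial}Z_1(V)\otimes\ZZ_\ell\to H_2(V).
\end{equation}
Let $\Sigma$ be projective of dimension at most two, and let $S$ be a resolution of the union of its two-dimensional components. The map $S\to\Sigma$ is an isomorphism outside subsets of dimension at most one, so
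\begin{equation}\label{eq:excision}
\hH(S)\cong\hH(\Sigma).
\end{equation}

Let $\pi:\mcC\to T$ be flat and proper of pure relative dimension one, and put $\Lambda=\QQ_\ell/\ZZ_\ell$. The trace map $R^2\pi_*\Lambda\to\Lambda$ is given on each stalk by evaluation on the fundamental cycle of the fiber \cite[XVIII, 1.1.6]{SGA4}. It defines a morphism $R\pi_*\Lambda[2]\to\Lambda$, and hence maps
\[
\pi^!:H_i(T,T_0)\to H_{i+2}(\mcC,\pi^{-1}T_0)
\]
compatible with base change and with the long exact sequences. We say that a $T$-morphism $\phi:\mcC'\to\mcC$ has \emph{degree one} if $\phi_*[C'_t]=[C_t]$ for all $t$. In that case $\phi_*\pi'^!=\pi^!$, because the compatibility of the two traces can be checked on stalks.

\begin{lem}\label{lem:smoothbase}
For a family over a smooth variety $T$, we have $f_*\pi^!H_1(T)\subset\tilde NH_3(X)$.
\end{lem}

\begin{proof}
We may assume $\dim T>0$. There are finitely many connected \'etale $\ZZ/\ell$-covers of $T$. By Bertini, they all stay connected over a general curve section $B$ of an affine open subset, and $B$ is smooth and connected. So $H^1(T,\Lambda)\to H^1(B,\Lambda)$ is injective, and $H_1(B)\to H_1(T)$ is surjective.

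Let $S$ be a smooth projective surface birational to $\mcC_B$. After blowing up, $S$ maps to $X$ and to the compactification of $B$, and $S_B\to\mcC_B$ is a morphism. It has degree one. Thus on $H_1(B)$ the map $f_*\pi^!$ factors through $H_3(S_B)\to H_3(S)\to H_3(X)$.
\end{proof}

\begin{defn}
A \emph{path} in $X$ from $C_a$ to $C_b$ is a family $\mcC$ over a smooth variety $T$ with two chosen points $a,b$. Choose $\gamma\in H_1(T,\{a,b\})$ with boundary $[b]-[a]$. The \emph{sweep} of the path is
\[
\sw(\mcC)=f_*\pi^!\gamma\in\hH(X)/\tilde NH_3(X).
\]
By Lemma \ref{lem:smoothbase} it does not depend on $\gamma$.
\end{defn}

The properties of $\pi^!$ give the following rules.
\begin{itemize}
\item[(S1)] $\partial\sw(\mcC)=f_*[C_b]-f_*[C_a]$, and $\sw$ commutes with push-forward in $X$.
\item[(S2)] The sweep is unchanged by pull-back along a morphism $(T',a',b')\to(T,a,b)$ of smooth varieties.
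\item[(S3)] The sweep is additive in disjoint unions over $T$. Paths related by a morphism of degree one over $X$ have the same sweep.
\item[(S4)] If $\dim\overline{f(\mcC)}\leq1$, then $\sw(\mcC)=0$.
\end{itemize}

\section{Paths of one-cycles}\label{sec:paths}

\subsection{Setup and statements}

Let $\mcF(X)$ be the free abelian group on the isomorphism classes of morphisms to $X$ from smooth connected projective curves, modulo the constant morphisms from $\PP^1$. Push-forward of fundamental cycles is a surjection $\mcF(X)\to Z_1(X)$, written $\zeta\mapsto[\zeta]$. For a nodal curve $C$ in $X$, let $\langle C\rangle\in\mcF(X)$ be the sum of the components of its normalization.

\begin{defn}
A path $\mcC$ is \emph{simple} if its base is a curve, $a\neq b$, and each connected component of $\mcC$ has smooth connected general fiber. Its \emph{boundary} is $\delta\mcC=\langle C_b\rangle-\langle C_a\rangle$. A simple path is \emph{balanced} if, for each connected component of $\mcC$, the fibers over $a$ and $b$ have the same number of irreducible components.
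\end{defn}

Two simple paths can be added. Pull them back to a smooth connected curve joining $(a,a')$ to $(b,b')$ in the product of the bases, and take the disjoint union. This adds both boundaries and sweeps. Exchanging $a$ and $b$ changes both signs. In particular, the boundaries of simple paths form a subgroup of $\mcF(X)$.

The first statement holds for every $X$.

\begin{prop}\label{prop:boundary}
\begin{enumerate}
\item Let $E=\sum m_iE_i$ be an algebraically trivial divisor with smooth components on a smooth projective surface $S$. Then $\sum m_i\langle E_i\rangle$ is the boundary of a simple path in $S$.
\item If $\zeta\in\mcF(X)$ and $[\zeta]=0$, then $\zeta$ is the boundary of a simple path with zero sweep.
\item If $[\zeta]$ is algebraically trivial, then $\zeta$ is the boundary of a simple path.
\end{enumerate}
\end{prop}

The second is the main step of the paper.

\begin{thm}\label{thm:closing}
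Assume that $X$ is SRC in codimension one, and let $\mcC$ be a simple path in $X$.
\begin{enumerate}
\item If $\delta\mcC=0$, then $\sw(\mcC)=0$.
\item In the arithmetic case, if $\delta\mcC=F\zeta-\zeta$ with $\zeta\in\mcF(X)$, then $[\zeta]$ is algebraically equivalent to an $F$-invariant cycle.
\end{enumerate}
\end{thm}

\subsection{Curves on surfaces}

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
(1) We may assume that $S$ is connected. Call a line bundle positive if all its twists by $\Pic^0(S)$ are very ample and have no higher cohomology. For positive $L$, the effective divisors algebraically equivalent to $L$ are parametrized by a projective bundle over the Picard variety. Join a nodal member to a smooth member by a smooth connected curve, and delete the points whose fibers are not nodal. The result is a simple path. So, modulo boundaries, $\langle D\rangle$ takes the same value $\lambda(L)$ on all nodal members $D$.

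Suppose that $L$ and $L(E_i)$ are positive. A general $D\in|L|$ is smooth and transverse to $E_i$, so $D+E_i$ is nodal, and $\lambda(L(E_i))=\lambda(L)+\langle E_i\rangle$. Take $L$ so ample that $L(\sum n_iE_i)$ is positive whenever $|n_i|\leq|m_i|$. Then
\[
\lambda(L)=\lambda(L(E))=\lambda(L)+\sum m_i\langle E_i\rangle.
\]

(2) The kernel of $\mcF(X)\to Z_1(X)$ is generated by the elements $\langle C'\rangle-m\langle C\rangle$, where $C'\to C\to X$ and $C'\to C$ is a finite morphism of degree $m$ between smooth connected projective curves. Indeed, given $C'\to X$, take for $C$ the normalization of the image, or $\PP^1$ if the image is a point.

As $k$ is perfect, $k(C')/k(C)$ has a primitive element. So $C'$ maps birationally onto a curve in $C\times\PP^1$. Blow up to obtain a surface $S$ on which the strict transform of this curve is $C'$. On $S$, the curve $C'$ is linearly equivalent to $m$ times a section of $S\to C$ plus a combination of components of fibers. These components are copies of $\PP^1$ contracted by $S\to C\to X$. By (1), $\langle C'\rangle-m\langle C\rangle$ is the boundary of a simple path that maps to $X$ through $C$. Its sweep is zero by (S4).

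(3) An algebraically trivial cycle is a sum of differences of two fibers of surfaces in $T\times X$, with $T$ a smooth projective curve. Resolving these surfaces and fibers gives $[\zeta]=f_*E$, with $f:S\to X$ and $E$ as in (1). Apply (1) to $E$, and (2) to $\zeta-\sum m_i\langle E_i\rangle$.
\end{proof}

\subsection{Attaching and moving a complete intersection comb}

For the rest of Section \ref{sec:paths}, $X$ is SRC in codimension one. Fix $\rho_1\in U$. In the arithmetic case let $\rho_1,\dots,\rho_\kappa$ be its orbit under $F$; otherwise put $\kappa=1$. Let $U_i$ be the connected component of $U$ that contains $\rho_i$.

Put $Y=X\times\PP^1$, with projection $g:Y\to X$, coordinate $u$ on $\PP^1$, and a very ample bundle $\OO_Y(1)$. For an integer $M\geq1$ let $A=\OO_Y((d+2)M)$. A \emph{handle} is a $d$-tuple of sections of $A$ whose zero scheme $H$ is a smooth curve. This curve is connected and is not contracted by $g$. For a finite subscheme $Z\subset Y$ of length at most $M$, we have:
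\begin{itemize}
\item[(H1)] $H^0(A)\to H^0(A|_Z)$ is surjective, and $H^0(A\otimes I_Z)$ embeds $Y\setminus Z$.
\item[(H2)] If $Z$ is a disjoint union of points and tangent vectors, a general $d$-tuple in $H^0(A\otimes I_Z)$ is a handle.
\end{itemize}
Here (H1) holds because the ideal of a subscheme of length $m$ in projective space is $m$-regular. In (H2), smoothness off $Z$ is Bertini's theorem. Smoothness along $Z$ holds because $H^0(A)$ surjects onto the first-order neighborhoods of the points of $Z$, whose total length is at most $(d+2)M$.

Let $r\geq0$. A \emph{comb} is a handle with $\kappa r$ ordered teeth, $r$ for each index $i$. A tooth of index $i$ is a point $(y,\rho)\in H\times_XU_i$, and the points $y$ of the teeth must be distinct. Gluing $0\in\PP^1$ to $y$ for each tooth gives a nodal curve in $X$. Since each $U_i$ is smooth over $X$, the combs form a family over a smooth scheme $\Comb$.

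\begin{defn}
Let $D$ be a nodal curve with normalization $\nu:\coprod D_i\to D$. A \emph{marking of level $n$} is a finite set $P\subset D$ that contains all nodes and satisfies
\[
\#(\nu^{-1}(P)\cap D_i)=n+\chi(\OO_{D_i})\geq3\quad\text{for all }i.
\]
\end{defn}

Each node has two preimages, and $\chi(\OO_D)=\sum\chi(\OO_{D_i})-\#\{\text{nodes}\}$. Therefore
\begin{equation}\label{eq:count}
\#P=n\cdot\#\{\text{irreducible components of }D\}+\chi(\OO_D).
\end{equation}
Thus the numbers of marked points on the normalization depend only on the normalization, while the number on $D$ is the same at the two ends of a balanced path.

\begin{defn}
An \emph{enlargement of type $(n,M,r)$} of a nodal curve $f:D\to X$ consists of
\begin{itemize}
\item a marking $P$ of level $n$, with $2\#P+2\leq M$;
\item points $h_p=(f(p),u_p)\in X\times\AAA^1$ for $p\in P$, with the $u_p$ distinct;
\item a comb whose handle contains every $h_p$, has no tooth there, and is tangent at $h_p$ to $\{f(p)\}\times\PP^1$ when $p$ is a node.
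\end{itemize}
These data define a curve $\Gamma$ in $X$ as follows. Start with the normalization of $D$ and the comb. If $p\in P$ is a smooth point, glue it to $h_p$. If $p$ is a node, add a contracted $\PP^1$, called a \emph{bridge}, and glue three of its points to $h_p$ and to the two points over $p$. Then $\Gamma$ is a connected stable map, which we also call the enlargement.
\end{defn}

\begin{lem}\label{lem:exist}
Any finitely many nodal curves in $X$ have unobstructed enlargements of a common type.
\end{lem}

\begin{proof}
We describe the choices for one curve $f:D\to X$. The integers $n$, $M$, $r$ are chosen in this order, and each only has to be large. So they can be chosen for all the curves at once.

\emph{The marking.} The space $H^0(\nu^*(f^*\Omega_X\otimes\omega_D))$ has finite dimension. So there are finitely many distinct smooth points $p\in D$ and vectors $v_p\in T_{f(p)}X$ such that no nonzero element of this space kills all $v_p$. For large $n$, extend these points to a marking $P$ of level $n$, and put $v_p=0$ at the added points.

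\emph{The handle.} The images of the $U_i$ in $X$ are open, so they have a common point $x_0$. Choose $\rho\in U_1$ over $x_0$ and a vector $v_0$ with $kv_0+V_\rho=T_{x_0}X$. Choose distinct scalars $u_0$ and $u_p$, and take $M\geq2\#P+2$. By (H2) there is a handle $H$ with tangent vector $(v_p,\partial_u)$ at each $h_p$ and $(v_0,\partial_u)$ at $(x_0,u_0)$.

\emph{The teeth.} Let $J$ be the finite-dimensional space of sections of $g^*\Omega_X\otimes\omega_H(\sum h_p)$ that kill $dg(T_H)$. Let $\eta\in J$ be nonzero. By Lemma \ref{lem:span}, there is a tooth $(y,\rho)$ of index $1$, with $y$ outside any given finite set, such that $\eta(y)$ does not kill $\rho'(0)$. Hence we can choose at most $\dim J$ teeth such that no nonzero element of $J$ kills all their tangent vectors. For large $r$, complete them to a comb. This is possible because $g(H)$ meets the image of every $U_i$.

Now let $\xi\in\Ob(\Gamma)$. On a tooth, $\xi$ is a section of $\rho^*\Omega_X(-1)$, so it vanishes. By Lemma \ref{lem:ob}(2), $\xi|_H$ lies in $J$ and kills the tangent vectors of the teeth. So $\xi|_H=0$. By Lemma \ref{lem:ob}(2) again, on the normalization of $D$ the form $\xi$ is a section of $\nu^*(f^*\Omega_X\otimes\omega_D)$ that kills all $v_p$. So it vanishes there too. On a bridge, $\xi$ is now a section of $\OO(1)^{\oplus d}$ that vanishes at three points. Thus $\xi=0$, and Lemma \ref{lem:ob}(1) applies.
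\end{proof}

For two points in one connected component of $W$, we write $\sw_W(\cdot,\cdot)$ for the sweep of the universal family between them. We define $\sw_{\Comb}(\cdot,\cdot)$ in the same way.

\begin{lem}\label{lem:move}
For $e=a,b$, let $\Gamma_e$ be an unobstructed enlargement of type $(n,M,r)$ of a nodal curve $D_e$ in $X$. Let $\Theta_e$ be its comb, and let $w_e\in W$ represent it. Let $\mcC$ be a balanced path whose fiber $C_e$ is either $D_e$ or the normalization of $D_e$. Then $w_a,w_b$ lie in one component of $W$, the combs $\Theta_a,\Theta_b$ lie in one component of $\Comb$, and
\[
\sw(\mcC)=\sw_W(w_a,w_b)-\sw_{\Comb}(\Theta_a,\Theta_b).
\]
\end{lem}

\begin{proof}
Let $T$ be the base of $\mcC$. By (S2) we may change it by pointed morphisms.

\emph{1. Sections of $\mcC$.} The preimage $P_e\subset C_e$ of the marking of $D_e$ is a marking of level $n$. The Euler characteristic is constant in a flat family, and $\mcC$ is balanced. So by \eqref{eq:count}, $P_a$ and $P_b$ have equally many points on each connected component of $\mcC$. Write $P_e=\{p_{1,e},\dots,p_{m,e}\}$, where $p_{j,a}$ and $p_{j,b}$ lie on the same component $\mcC_{(j)}$. Note that $m\leq M$.

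The product $\mcC_{(1)}\times_T\dots\times_T\mcC_{(m)}$ is flat over $T$ with irreducible generic fiber, so it is irreducible. Replace $T$ by a smooth connected affine curve joining $(p_{j,a})_j$ to $(p_{j,b})_j$ in this product. Then $\mcC$ has sections $c_j$ with $c_j(e)=p_{j,e}$. After a further base change ramified at $a$ and $b$, the maps $x_j=f\circ c_j:T\to X$ have zero differential at both points.

\emph{2. The attaching points.} Let $h_{j,e}\in Y$ be the point that $\Gamma_e$ assigns to the image of $p_{j,e}$ in $D_e$. Choose functions $u_j$ on $T$, with pairwise distinct derivatives at $a$ and at $b$, such that $h_j=(x_j,u_j):T\to Y$ takes the value $h_{j,e}$ at $e$. Shrink $T$ so that the $u_j$ take distinct values outside $\{a,b\}$. The reduced union $Z\subset T\times Y$ of the graphs of the $h_j$ is finite and flat of degree $m$ over $T$.

We claim that $Z_e$ lies in the handle of $\Theta_e$. Two graphs $h_i,h_j$ meet over $e$ only if $p_{i,e},p_{j,e}$ are the two points over a node of $D_e$. In local coordinates $x$ on $X$, their union is then defined by
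\[
(u-u_i)(u-u_j)=0,\qquad x=x_i+\frac{x_j-x_i}{u_j-u_i}\,(u-u_i).
\]
The numerator vanishes to order at least two at $e$, and the denominator to order one. So at this point $Z_e$ is the tangent vector along $\PP^1$, which the handle contains by definition.

\emph{3. The combs.} Let $B$ be the scheme of pairs $(t,H)$, where $t\in T$ and $H$ is a handle containing $Z_t$. By (H1) and (H2), $B$ is a fiberwise dense open subset of a vector bundle over $T$. Let $B_i\to B$ be the smooth morphism with fiber $(H\setminus Z_t)\times_XU_i$ over $(t,H)$.

For fixed $t$, the scheme $(Y\setminus Z_t)\times_XU_i$ is open in $\PP^1\times U_i$, hence irreducible. By (H1), its image under the linear system $H^0(A\otimes I_{Z_t})$ has dimension $d+1$. By Bertini, the fiber of $B_i$ over $(t,H)$ is irreducible for general $H$. As this holds for every $t$, the generic fiber of $B_i\to B$ is geometrically irreducible. Therefore the fiber product over $B$ of $r$ copies of each $B_i$ is smooth and irreducible.

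Let $T'$ be the open subset of this product on which the teeth are attached at distinct points. It maps to $T$ and to $\Comb$. By Step 2 it contains the points $a'=(a,\Theta_a)$ and $b'=(b,\Theta_b)$.

\emph{4. Gluing.} Over $T'$ we have the family $\mcC$ with sections $c_j$, and the family of combs $\Theta$ with sections $h_j$. Form $\mcC^+$ and $\Theta^+$ as in Section \ref{sec:stable}, and glue $c_j$ to $h_j$ for all $j$. This gives a family $\mathcal G$ of nodal curves in $X$.

The fiber of $\mathcal G$ over $e'$ is $\Gamma_e$. Indeed, if $C_e=D_e$, each node is met by one section, and the bridge is the $\PP^1$ that $\mcC^+$ inserts there. If $C_e$ is the normalization, two sections of $\Theta$ collide for each node, and the bridge is the $\PP^1$ that $\Theta^+$ attaches there.

The morphisms from $\mcC^+\sqcup\Theta^+$ to $\mathcal G$ and to $\mcC\sqcup\Theta$ have degree one. By (S2) and (S3),
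\[
\sw(\mathcal G)=\sw(\mcC)+\sw_{\Comb}(\Theta_a,\Theta_b).
\]
Shrink $T'$ to the open set where the fibers of $\mathcal G$ are stable and unobstructed; it still contains $a'$ and $b'$. The associated $\mathrm{PGL}_N$-torsor over $T'$ is a smooth variety. It maps to $W$, and it has points over $a',b'$ that map to $w_a,w_b$. So $w_a,w_b$ lie in one component, and $\sw(\mathcal G)=\sw_W(w_a,w_b)$ by (S2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:closing}}

Blowing up $\mcC$ at a smooth point of $C_a$ or $C_b$ adds a contracted $\PP^1$ to that fiber. It changes neither $\langle C_a\rangle$, $\langle C_b\rangle$ nor $\sw(\mcC)$. So every simple path can be made balanced.

We also need the following observation.
\begin{itemize}
\item[($*$)] Let $D,D'$ be nodal curves in $X$ with $\langle D\rangle=\langle D'\rangle$ and with the same number of irreducible components. Then their normalizations are joined by a balanced path with zero sweep.
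\end{itemize}
To see this, pair the components of the two normalizations so that partners are either isomorphic over $X$ or both contracted copies of $\PP^1$. For a pair of the first kind take the constant path. For a pair of the second kind take $\PP^1\times T\to T\to X$, where $T$ is a curve joining the two image points. Add these paths and use (S4).

(1) Make $\mcC$ balanced. By Lemma \ref{lem:exist}, choose unobstructed enlargements of $C_a$ and $C_b$ of a common type. By ($*$), there is a balanced path $\mcC'$ with zero sweep between the normalizations of $C_a$ and $C_b$. Lemma \ref{lem:move} applies to $\mcC$ and to $\mcC'$, with the same right-hand side. Hence $\sw(\mcC)=\sw(\mcC')=0$.

(2) Put $\epsilon=\langle C_a\rangle-\zeta=\langle C_b\rangle-F\zeta$. By adding constant paths to $\mcC$, we can add to $\epsilon$ any sum of generators of $\mcF(X)$. The generators have finite orbits under $F$, so we may assume $F\epsilon=\epsilon$. Then $\langle C_b\rangle=\langle FC_a\rangle$, and it suffices to treat the cycle of $C_a$ in place of $[\zeta]$.

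Make $\mcC$ balanced, and choose unobstructed enlargements $\Gamma_a,\Gamma_b$ of $C_a,C_b$ of a common type, represented by $w_a,w_b\in W$. After renumbering the teeth, $F\Gamma_a$ is an unobstructed enlargement of $FC_a$ of that type. Apply Lemma \ref{lem:move} to $\mcC$, and then to the path given by ($*$) for $C_b$ and $FC_a$. We find that $w_a$, $w_b$ and $Fw_a$ lie in one component $W_0$ of $W$.

Thus $W_0$ descends to a geometrically irreducible variety over $\FF_q$. By Lang--Weil \cite{LW}, it has points over all sufficiently large finite extensions. So $W_0$ carries an $F$-invariant zero-cycle of degree one. The corresponding one-cycle on $X$ is $F$-invariant and algebraically equivalent to the cycle of $\Gamma_a$. Finally, the cycles of $\Gamma_a$ and $C_a$ differ by the cycle of a comb. This is algebraically equivalent to $g_*(c_1(A)^d)+r\sum_i\rho_{i*}[\PP^1]$, a class defined over $\FF_q$. \qed

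\section{The filtrations on cohomology}\label{sec:filtrations}

\subsection{Galois descent and comparison of the filtrations}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
(1) Lift a class in $A_1(\overline X)^G$ to $\zeta\in\mcF(\overline X)$. By Proposition \ref{prop:boundary}(3), $F\zeta-\zeta$ is the boundary of a simple path. By Theorem \ref{thm:closing}(2), the class contains an $F$-invariant cycle. Such a cycle is defined over $\FF_q$.

(2) Let $\alpha\in NH_3(X)$. By \eqref{eq:excision}, $\alpha=f_*\beta$ in $\hH(X)$, where $f:S\to X$ is a morphism from a smooth projective surface and $\beta\in\hH(S)$. After blowing up $S$, the $\ZZ_\ell$-divisor $\partial\beta$ has smooth components $E_i$. It is homologically trivial by \eqref{eq:hat}, and $f_*\partial\beta=\partial\alpha=0$.

By the Kummer sequence, $\NS(S)\otimes\ZZ_\ell$ injects into $H_2(S)$. So $\partial\beta$ is killed by the map $\bigoplus\ZZ E_i\to\NS(S)\oplus Z_1(X)$ tensored with $\ZZ_\ell$. As $\ZZ_\ell$ is flat, we can write $\partial\beta=\sum\lambda_jE^{(j)}$ with $\lambda_j\in\ZZ_\ell$, where each $E^{(j)}\in\bigoplus\ZZ E_i$ is algebraically trivial and $f_*E^{(j)}=0$.

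Proposition \ref{prop:boundary}(1) gives simple paths $\mcC_j$ in $S$ with $[\delta\mcC_j]=E^{(j)}$. Since $\tilde NH_3(S)=H_3(S)$, the map $\partial$ is injective on $\hH(S)/\tilde NH_3(S)$. So $\beta=\sum\lambda_j\sw(\mcC_j)$ in this quotient, by (S1).

Now regard $\mcC_j$ as a path in $X$. Then $[\delta\mcC_j]=0$. By Proposition \ref{prop:boundary}(2), adding a path with zero sweep makes $\delta\mcC_j=0$. Theorem \ref{thm:closing}(1) gives $\sw(\mcC_j)=0$ for all $j$. Hence $\alpha\in\tilde NH_3(X)$.
\end{proof}

\subsection{Conditions (A)--(D)}\label{sec:conditions}

The arguments here follow Bloch and Srinivas \cite{BS}. Write $cl:A_1(X)\otimes\ZZ_\ell\to H_2(X)$ for the cycle class map.

\begin{lem}\label{lem:exponent}
If $X$ is SRC in codimension one, then $\ker(cl)$, $\operatorname{coker}(cl)$ and $H_3(X)/NH_3(X)$ have finite exponent.
\end{lem}

\begin{proof}
Let $C\subset X$ be a smooth complete intersection curve of very ample divisors. Over an algebraic closure of $k(X)$, consider the almost very free morphisms that send $0$ to the generic point $\eta$ of $X$. On this space, evaluation at $\infty$ has a differential of rank at least $d-1$. So the closure of its image meets $C$. A limit of rational curves is a connected union of rational curves, so $\eta$ is rationally equivalent to a point of $C$.

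Take the norm to $k(X)$ and spread out, as in \cite[Proposition 1]{BS}. This gives $m\Delta_X=\Delta_1+\Delta_2$ in $\CH_d(X\times X)$ with $m>0$, where $\Delta_1$ is supported on $X\times C$ and $\Delta_2$ on $D\times X$ for a divisor $D$. Let $D'$ be a disjoint union of smooth projective alterations of the components of $D$ \cite{dJ}. After replacing $m$ by a multiple, $\Delta_2$ comes from $D'\times X$.

Multiplication by $m$ therefore factors through $H_i(C)\oplus H_{i-2}(D')$ on $H_i(X)$, and through $A_1(C)\oplus A_0(D')$ on $A_1(X)$, compatibly with cycle classes. The map $(A_1(C)\oplus A_0(D'))\otimes\ZZ_\ell\to H_2(C)\oplus H_0(D')$ is bijective. So $m$ kills the kernel and the cokernel of $cl$. Next, $H_3(C)=0$, and $H_1(D')$ is the image of $H_1(B)$ for a smooth curve section $B\subset D'$. The restriction of $\Delta_2$ to $B\times X$ is represented by a two-dimensional cycle. Hence $mH_3(X)\subset NH_3(X)$.
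\end{proof}

\begin{prop}\label{prop:conditions}
Let $X$ be SRC in codimension one.
\begin{enumerate}
\item Condition \textup{(C)} implies condition \textup{(D)}.
\item If $d=3$, conditions \textup{(B)} and \textup{(D)} hold.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be the kernel of $\hH(X)\to\varinjlim_\Sigma H_3(X,\Sigma)$, where $\Sigma$ runs over the closed subsets of dimension at most two. Then $R\cap H_3(X)=NH_3(X)$. By \eqref{eq:excision}, $R$ is the sum of the images of $\hH(S)$, for smooth projective surfaces $S\to X$. So $\partial R$ is the $\ZZ_\ell$-span of the algebraically trivial one-cycles, and \eqref{eq:hat} gives an exact sequence
\[
0\to H_3(X)/NH_3(X)\to\hH(X)/R\to\ker(cl)\to0.
\]
By Lemma \ref{lem:exponent}, the middle group is killed by some $\ell^n$.

(1) Let $\alpha\in H_3(X)$. By (C), its reduction modulo $\ell^n$ is the class of a higher cycle, which is a two-dimensional cycle on $X\times\AAA^1$. The higher cycle class map commutes with restriction to open subsets. So this reduction vanishes outside a surface, and it comes from the homology of that surface with coefficients $\ZZ/\ell^n$.

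By \eqref{eq:excision} with these coefficients, the image of $\alpha$ in $\hH(X;\ZZ/\ell^n)$ comes from $\hH(S;\ZZ/\ell^n)$ for some $S$. The latter group is $H^1(k(S),\mu_{\ell^n})=k(S)^\times/\ell^n$. Its elements lift to $\hH(S)$, because a rational function has an $\ell$-adic Kummer class on the open set where it is invertible. Therefore $\alpha\in R+\ell^n\hH(X)=R$.

(2) For $d=3$, the group $\hH(X)/R$ embeds in $\varinjlim H^3(X^0,\ZZ_\ell)$, where $X^0$ runs over the dense open subsets. By the Merkurjev--Suslin theorem \cite{MS}, $H^2(k(X),\ZZ/\ell)$ is generated by symbols. These lift to $\varinjlim H^2(X^0,\ZZ_\ell)$. So $\varinjlim H^3(X^0,\ZZ_\ell)$ is torsion free, and $\hH(X)/R=0$.
\end{proof}

\subsection{Arithmetic part of the cycle class map}

The next statement is an observation of Scavia and Suzuki \cite{SS}. We include the proof.

\begin{prop}\label{prop:arith}
Let $X$ be smooth, projective and geometrically integral of dimension $d\geq2$ over $\FF_q$. If $\tilde NH_3(\overline X)=H_3(\overline X)$, then $\CH_1(X)_\alg\otimes\ZZ_\ell$ surjects onto $H^1(\FF_q,H^{2d-3}(\overline X,\ZZ_\ell(d-1)))$.
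\end{prop}

\begin{proof}
Finitely many smooth connected projective surfaces generate $H_3(\overline X)$. Each of them, with its map to $X$, is defined over a finite field $\FF'$ over which it has a rational point. Regard these models as $\FF_q$-schemes, and let $S\to X$ be their disjoint union. Then $H^1(\overline S,\ZZ_\ell(1))\to H^{2d-3}(\overline X,\ZZ_\ell(d-1))$ is surjective. It stays surjective after applying $H^1(\FF_q,-)$, which is the functor of coinvariants. Since \eqref{eq:HS} is compatible with push-forward, it suffices to prove the assertion for $S$.

The subgroup $H^1(\FF_q,H^1(\overline S,\ZZ_\ell(1)))$ of $H^2(S,\ZZ_\ell(1))$ is finite, by weights. By the Kummer sequence, $\Pic(S)\otimes\ZZ_\ell$ embeds in $H^2(S,\ZZ_\ell(1))$ with torsion free cokernel. So the subgroup lies in $\Pic(S)\otimes\ZZ_\ell$. As it vanishes on $\overline S$, it lies in $\ker(\Pic(S)\to\NS(\overline S))\otimes\ZZ_\ell$. On a component of $S$, an element of this kernel is an $\FF'$-point of the Picard variety, that is, an $\FF_q$-point of its Weil restriction. The Poincar\'e bundle then shows that it is algebraically trivial over $\FF_q$.
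\end{proof}

\section{The integral Tate conjecture and the local-global principle}\label{sec:main}

\subsection{From one-cycles to zero-cycles}

We use the following consequence of Poincar\'e duality over finite fields.

\begin{thm}[{\cite[Corollary (8-6)]{Saito}, \cite[Proposition 3.2]{CT99}}]\label{thm:saito}
Let $\mcX\to B$ be a morphism from a smooth projective geometrically connected threefold over $\FF_q$ to a smooth projective curve. Suppose that its generic fiber $V$ over $K=\FF_q(B)$ is smooth and geometrically integral, and that $\CH_1(\mcX)\otimes\ZZ_\ell\to H^4(\mcX,\ZZ_\ell(2))$ is surjective. Let $(z_v)\in\prod_v\CH_0(V_{K_v})$ be orthogonal to $\Br(V)\{\ell\}$. Then for each $n$ there is an element of $\CH_0(V)$ that has the same class as $z_v$ in $H^4(V_{K_v},\mu_{\ell^n}^{\otimes2})$ for every $v$.
\end{thm}

\subsection{Degree 3 unramified cohomology}

For a smooth variety $V$ over a field, Bloch--Ogus theory \cite{BlOg} gives an exact sequence
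\begin{equation}\label{eq:BO}
H^3(V,\mu_{\ell^n}^{\otimes2})\to H^3_\nr(V,\mu_{\ell^n}^{\otimes2})\to\CH^2(V)/\ell^n\to H^4(V,\mu_{\ell^n}^{\otimes2}).
\end{equation}
We abbreviate $H^3_\nr(V)=H^3_\nr(V,\QQ_\ell/\ZZ_\ell(2))$. For $V$ smooth and projective over an algebraically closed field, the torsion subgroup of the cokernel of $\CH^2(V)\otimes\ZZ_\ell\to H^4(V,\ZZ_\ell(2))$ is a quotient of $H^3_\nr(V)$ \cite[Th\'eor\`eme 2.2]{CTK}.

The facts in the next lemma are known; compare \cite{EW} for (2) and \cite[\S8]{CTV} for (3). For rational surfaces they have short proofs.

\begin{lem}\label{lem:rational}
Let $V$ be a smooth projective geometrically rational surface over a field $K$ of $\ell$-cohomological dimension at most two.
\begin{enumerate}
\item The group $H^3_\nr(V)$ and the degree zero part of $\CH_0(V)$ have finite exponent. In particular $\CH_0(V)\hat\otimes\ZZ_\ell=\CH_0(V)\otimes\ZZ_\ell$.
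\item The map $\CH_0(V)\hat\otimes\ZZ_\ell\to\varprojlim H^4(V,\mu_{\ell^n}^{\otimes2})$ is injective.
\item If $K$ is the function field of a curve over an algebraically closed field, then $H^3_\nr(V)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a finite extension $L/K$ over which $V$ is rational. Both groups are birational invariants. They vanish for $\PP^2_L$, since $H^3(L,\QQ_\ell/\ZZ_\ell(2))=0$. By restriction and corestriction, $[L:K]$ kills them for $V$.

(2) By the Merkurjev--Suslin theorem, $H^2(K(V),\QQ_\ell/\ZZ_\ell(2))$ is divisible. So $H^3_\nr(V,\mu_{\ell^n}^{\otimes2})$ embeds in $H^3_\nr(V)$. Under these embeddings, the transition map from level $n+j$ to level $n$ is multiplication by $\ell^j$. By (1) it is zero for large $j$. By \eqref{eq:BO}, the kernels of $\CH_0(V)/\ell^n\to H^4(V,\mu_{\ell^n}^{\otimes2})$ then have zero inverse limit.

(3) Pass to the direct limit over $n$ in \eqref{eq:BO}. Being separably rationally connected, $V$ has a $K$-point \cite{dJS}. So by (1) the degree identifies $\CH_0(V)\otimes\QQ_\ell/\ZZ_\ell$ with $\QQ_\ell/\ZZ_\ell$, and the last map is injective. Thus $H^3_\nr(V)$ is a quotient of $H^3(V,\QQ_\ell/\ZZ_\ell(2))$.

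The field $K$ has cohomological dimension one, and $\overline V$ has no cohomology in degree three. So this group is $H^1(K,H^2(\overline V,\QQ_\ell/\ZZ_\ell(2)))$, and it is divisible because its coefficient module is. A divisible group of finite exponent is zero.
\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(1) Under (A) and (B), the target is the kernel of $F-1$ on $A_1(\overline X)\otimes\ZZ_\ell$. By flatness this is $A_1(\overline X)^G\otimes\ZZ_\ell$. Apply Theorem \ref{thm:geometric}(1).

(2) By Proposition \ref{prop:conditions}(1), we may assume (D). Then $\tilde NH_3(\overline X)=H_3(\overline X)$ by Theorem \ref{thm:geometric}(2). Apply Proposition \ref{prop:arith}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
Replacing $\FF_q$ by the field of constants of $B$, we may assume that $\mcX$ is geometrically integral. The geometric generic fiber contains a very free rational curve. Along it, $T_\mcX$ is an extension of $\OO$ by an ample bundle, so the curve is almost very free in $\mcX$. This is an open condition, so $\mcX$ is SRC in codimension one. Conditions (B) and (D) hold by Proposition \ref{prop:conditions}(2).

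The group $H^3_\nr(\overline\mcX)$ is contained in the corresponding group of the generic fiber over $\overline\FF_q(B)$. So it vanishes by Lemma \ref{lem:rational}(3). The cokernel of $cl$ is therefore torsion free, and it is zero by Lemma \ref{lem:exponent}. This is (A). Theorem \ref{thm:criterion} and \eqref{eq:HS} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Write $K=\FF_q(B)$ with $B$ smooth, projective and geometrically connected. By resolution of threefolds \cite{CP}, $V$ is the generic fiber of a smooth projective threefold $\mcX$ flat over $B$. By Theorem \ref{thm:threefold}, Theorem \ref{thm:saito} applies to $\mcX$. Lemma \ref{lem:rational} applies over $K$ and over each $K_v$, so we may replace $\hat\otimes$ by $\otimes$ throughout.

Let $(z_v)\in\prod_v(\CH_0(V_{K_v})\otimes\ZZ_\ell)$ be orthogonal to $\Br(V)\{\ell\}$. Orthogonality to $\Br(K)\{\ell\}$ shows that all $z_v$ have the same degree in $\ZZ_\ell$. Multiplying by a unit of $\ZZ_\ell$, we may assume that this degree is an integer divisible by the prime-to-$\ell$ part of the index of $V$. It is then the degree of a zero-cycle on each $V_{K_v}$. By Lemma \ref{lem:rational}(1), each $z_v$ now comes from $\CH_0(V_{K_v})$.

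Let $I$ be the image of $\CH_0(V)\otimes\ZZ_\ell$ in $\prod_v\varprojlim_nH^4(V_{K_v},\mu_{\ell^n}^{\otimes2})$. By Theorem \ref{thm:saito}, the class of $(z_v)$ lies in the closure of $I$. Every zero-cycle on $V$ extends to a one-cycle on $\mcX$, so $I$ is a quotient of the finitely generated $\ZZ_\ell$-module $H^4(\mcX,\ZZ_\ell(2))$. Hence $I$ is closed, and some $z\in\CH_0(V)\otimes\ZZ_\ell$ has the same class as $z_v$ for every $v$. By Lemma \ref{lem:rational}(2), $z$ maps to $(z_v)$.
\end{proof}

\end{document}
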